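# Gardner Physics of Nonlinear Constraints: A Second Universality Class for Isostatic Jamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard spheres, the non-convex perceptron and several neural networks share the same exponents when they jam isostatically within a Gardner phase. This has led to the conjecture that critical jamming has only one universality class. We show that the conjecture fails in the replica theory of smooth random nonlinear constraints. An exact sum rule identifies a quantity, the prestress, whose sign decides whether jamming is isostatic. The prestress vanishes for homogeneous polynomial inequalities at zero margin. Jamming is then isostatic and breaks replica symmetry infinitely many times, yet we prove, without any scaling assumption, that it cannot have the hard-sphere exponents. If the order parameter is regularly varying, the exponents are uniquely determined and independent of the degree. They obey $\gamma=(1-\theta)/(3+\theta)$ instead of $\gamma=1/(2+\theta)$, with $0.2<\gamma<0.256$.

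## I. Introduction

About a decade ago, the full replica symmetry breaking (fullRSB) solution of infinite-dimensional hard spheres provided a first-principle description of jamming [1,2]. Small gaps are distributed as $g^{-\gamma}$, weak forces as $F^{\theta}$, and the cage size vanishes as pressure to the power $-\kappa$, with

$$\gamma\simeq0.41269,\qquad \theta\simeq0.42311,\qquad \kappa\simeq1.41574 .\tag{1}$$

These values satisfy Wyart's marginal stability relation, $\gamma=1/(2+\theta)$ [3]. They reappear in continuous constraint satisfaction problems (cCSP). The Perspective of Berthier *et al.* [1] records the conjecture that they describe all critical jamming, and calls for a more complete theory.

Three lines of work define the present state of that question.

- Equation (1) was derived for the non-convex perceptron [4,5] and for the isostatic points of multilayer networks [6]. The known mean-field models fall into two groups: isostatic models with RSB follow Eq. (1), and the others are non-critical [7]. Different exponents have been reported numerically in near-crystals and lattice packings [8].
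- Parisi and Zamponi proved that the scaling equations of Ref. [2] imply $\gamma=1/(2+\theta)$ [9].
- A recent computer-assisted preprint establishes the gap and force exponents for the microscopic perceptron at margin $-1$ [10].

To see how another class could arise, recall that second-order stability is set by the curvature of the contacts, weighted by the forces they carry. In sphere packings this prestress is destabilizing. In packings of aspherical particles and in deep networks it has stabilizing directions, which allow hypostatic jamming [11,12]. In between, its mean can vanish while its fluctuations persist. We show that this case has its own criticality, and that very simple cCSP realize it.

Like Refs. [2,4–6,9], we start from the replica expression for the entropy, which we do not prove for the finite system. Our theorems concern the minimizers of that expression. Section II presents the model and the results. Section III derives the sum rule, and Sec. IV uses it to count contacts. Section V treats the new criticality. Section VI discusses neural networks and mechanical stability, and Sec. VII concludes.

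## II. Gardner physics in nonlinear constraint satisfaction problems

### A. Model

Consider $\mathbf x\in\mathbb R^N$ with $|\mathbf x|^2=N$, subject to $\alpha N$ constraints $r_\mu(\mathbf x)\ge\sigma$. The $r_\mu$ are independent centered Gaussian fields with covariance $G(\mathbf x\cdot\mathbf x'/N)$, where

$$G(q)=\sum_{p\ge1}G_pq^p,\qquad G_p\ge0,\qquad G(1)=1,\qquad 0<G''(1)<\infty .$$

The model is *pure* if $G=q^p$ with $p\geq2$, and *mixed* otherwise. For $p=2$ and $\sigma=0$, one asks whether $\alpha N$ random quadratic forms can all be nonnegative at once. A version with equality constraints has been used to model confluent tissues [13].

The replicated entropy is $\frac12\ln\det q_{ab}+\alpha\ln\Pr(r_a\ge\sigma\text{ for all }a)$, where the $r_a$ have covariance $G(q_{ab})$. Its fullRSB form is given in Ref. [14]. At jamming one scales the Parisi function as $x(q)=\epsilon y(q)$ and the largest overlap as $1-\epsilon\chi$, with $\epsilon\to0$ [5]. To leading order the entropy is $\mathcal J/\epsilon$, with

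$$\mathcal J=\frac12\int_0^1\frac{dq}{\lambda(q)}+\alpha f(0,-\sigma),\tag{2}$$

$$\partial_qf=-\frac{G'(q)}2\left[f''+y\,f'^2\right],\qquad f(1,h)=-\frac{h_-^2}{2G'(1)\chi}.\tag{3}$$

Here $h_\pm=\max(\pm h,0)$, and primes on $f$ denote $h$-derivatives. The function $y\ge0$ is nondecreasing, right-continuous and integrable. With the measure $\nu=y\,dq+\chi\delta_1$, we set

$$\lambda(q)=\int_{(q,1]}d\nu,\qquad \Lambda(q)=\int_{(q,1]}G'\,d\nu .$$

For $\chi=0$, $f$ is defined by the limit $\chi\downarrow0$.

The problem is unsatisfiable once $\mathcal J$ can be made negative. A *jamming solution* is therefore a pair $(y,\chi)$ that attains

$$\alpha=\min_{y,\chi}\ \frac{\int_0^1dq/\lambda}{-2f(0,-\sigma)} .\tag{4}$$

The number of RSB steps is unrestricted.

### B. Gaps and forces

Let $W_q$ be a Gaussian martingale of variance $G(q)$. The local field obeys

$$dh_q=G'y\,f'(q,h_q)\,dq+dW_q,\qquad h_0=-\sigma .$$

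Define $F_q=f'(q,h_q)$, $g_q=h_q+\Lambda F_q$ and $u_q=-\Lambda f''(q,h_q)$. Itô's formula gives

$$dF_q=-\frac{u_q}{\Lambda}\,dW_q,\qquad dg_q=(1-u_q)\,dW_q .\tag{5}$$

Both martingales are nonnegative (Sec. III A). Their limits $F$ and $g$ as $q\to1$ are the force and the gap of a typical constraint.

The number of contacts per variable is $z=\alpha\Pr(g=0)$, and isostaticity means $z=1$. When they exist, the exponents are defined by

$$\Pr(0<g\le\varepsilon)=\varepsilon^{1-\gamma+o(1)},\quad \Pr(0<F\le\varepsilon)=\varepsilon^{1+\theta+o(1)},\quad y=(1-q)^{-1/\kappa+o(1)} .\tag{6}$$

The last relation is the usual replica definition of the cage exponent [2,5]. We also need the averages

$$P=\alpha F_0,\qquad Q(q)=\alpha\langle F_q^2\rangle,\qquad A(q)=\alpha\langle u_q\rangle/\Lambda,\qquad C(q)=\alpha\langle g_qF_q\rangle .$$

### C. Results

We will show that $Q(1)$ is finite. Set $v=G''(1)Q(1)>0$, and define the *prestress*

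$$\zeta=-\sigma P+\int_0^1qG''(A-yQ)\,dq-\chi v .\tag{7}$$

**Theorem 1.** Jamming solutions exist, and each has the following properties.

1. If $\zeta<0$, then $\chi>0$, $z\le1-v\chi^2<1$ and $\gamma=\theta=0$.
2. If $\zeta\ge0$, then $\chi=0$, $z=1$ and $y$ is unbounded, so no finite number of RSB steps suffices.
3. In pure models $\zeta=-p\sigma P$, with $P>0$. They are thus isostatic exactly when $\sigma\le0$. For $\sigma>0$, one has $0<1-z\le p\sigma^2/[4(p-1)]$.
4. In mixed models $\zeta<0$ for every $\sigma\ge0$.

Every pure model at zero margin therefore has $\zeta=0$. The next result needs no scaling hypothesis.

**Theorem 2.** If $\zeta=0$, then $\lambda(q)\ge k(1-q)^{1/4}$ along a sequence $q\to1$, for some $k>0$. Moreover, the gap law in Eq. (6) cannot hold with any $\gamma\in(1/3,1)$. In particular, Eq. (1) fails.

To state the exponents, let $M_c$, for $0\le c<1/2$, be the solution of

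$$\tfrac12M_c''+b_cM_c'-(\tfrac12-c)M_c=0,\qquad b_c=\tfrac t2+cM_c,\tag{8}$$

with $M_c-t_-$ bounded. Define

$$a(c)=\min_{\int\phi^2=1}\ \frac12\int(\phi'-b_c\phi)^2\,dt .\tag{9}$$

This is the matching problem of Ref. [2], in the normalization of Ref. [10]. Hard spheres correspond to $a(c)=c$, whose root is $c\simeq0.29365$.

**Theorem 3.** The equation $a(c)=2c$ has a unique root $c_0$, and $0.186<c_0<1/5$. Suppose that $\zeta=0$ and that $\lambda$ is regularly varying, in the sense that $(1-q)y/\lambda$ has a limit as $q\to1$. Then this limit is $c_0$, and all three exponents exist:

$$\gamma=1-4c_0,\qquad\theta=\frac{6c_0-1}{1-2c_0},\qquad\kappa=\frac1{1-c_0}.$$

They do not depend on $G$, and they satisfy

$$\gamma=\frac{1-\theta}{3+\theta},\qquad\kappa=\frac4{3+\gamma},\tag{10}$$

$$0.2<\gamma<0.256,\qquad0.184<\theta<1/3,\qquad1.228<\kappa<1.25 .$$

Regular variation is weaker than the customary scaling ansatz. The scaling of $f$ and of the field distribution is derived below.

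## III. A sum rule for the Gardner phase

Throughout, $k$ and $K$ are positive constants that may change from line to line, and $\mathcal N$ is the standard normal distribution function.

### A. Properties of the Parisi equation

Write

$$\Delta=1-G(q),\qquad t=h/\sqrt\Delta,\qquad \Lambda f'=\sqrt\Delta\,M,\qquad \Gamma=t+M,\qquad \hat c=\Delta y/\Lambda .$$

Then $u=-\partial_tM$ and $g_q=\sqrt\Delta\,\Gamma$. Because $y$ is nondecreasing, $0\le\hat c\le1$.

For $\chi>0$, the function $m=\Lambda f'$ solves

$$\partial_\Delta m=\tfrac12m''+\frac{\hat c}\Delta\,m(1+m'),\qquad m|_{\Delta=0}=h_- .\tag{11}$$

Differentiating once gives a Fisher–KPP equation, which preserves $0\le u\le1$ [9]. Differentiating again gives a linear homogeneous equation for $m''$, so $m$ is convex. Since $m(1+m')\ge0$, comparison with the solutions for $\hat c\equiv0$ and $\hat c\equiv1$ gives the barriers that also appear in Ref. [10]:

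$$M_0\le M\le M_1,\qquad M_0=\mathcal N'(t)-t\mathcal N(-t),\qquad M_1=\mathcal N'/\mathcal N .\tag{12}$$

These bounds are uniform in $(y,\chi)$. By interior parabolic regularity, all of the above extends to $\chi=0$ for $q<1$.

Equation (12) and convexity imply

$$\Gamma\le\frac K{1+|t|}\ \ (t\le0),\qquad0<\Gamma M\le1,\qquad M(1-u)\le2 .\tag{13}$$

The second bound uses $(t+M_1)M_1=-M_1'\le1$. The third uses $M(t)\le M(t+1)+1$ and $1-u(t)\le\min\{1,\Gamma(t+1)\}$. Equation (12) and convexity also keep $u$ uniformly away from $0$ and $1$ on bounded sets of $t$.

For $q\ge1/2$, the density $\pi$ of $h_q$ obeys

$$k\,\mathcal N(t)\,e^{-Kh^2}\le\pi(q,h)\le K/\Lambda(q).\tag{14}$$

The upper bound holds because the zeroth-order coefficient of the Fokker–Planck equation is $G'yu/\Lambda\le-d\ln\Lambda/dq$. For the lower bound, the Girsanov weight relative to free diffusion is

$$\exp\Big[y(q)f(q,h_q)-\int_{[0,q]}f\,dy\Big].$$

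Here and below, $dy$ includes an atom $y(0)$ at the origin. Integrating Eq. (12) gives $0\ge f\ge(\Delta/\Lambda)\ln\mathcal N(t)$, so the weight is at least $\mathcal N(t)$.

We also use a martingale form of Eq. (3), of the kind developed in Refs. [10,15]:

$$f(0,-\sigma)=\min_{F\ge0}\left\{\langle F(W_1-\sigma)\rangle+\tfrac12\|F\|^2\right\},\tag{15}$$

$$\|F\|^2=\int G'\langle F_q^2\rangle\,d\nu=\Lambda(0)F_0^2+\int\Lambda\,d\langle F_q^2\rangle .$$

For $\chi>0$, the gradient of this convex functional at the martingale of Sec. II B is $g=(h_1)_+$. The optimality conditions $g\ge0$ and $gF=0$ therefore hold, and Itô's formula gives the value.

For $\chi=0$ with $\int dq/\lambda<\infty$, read the linear term as $\lim_q\langle F_q(W_q-\sigma)\rangle$. It is continuous in the norm by the Cauchy–Schwarz inequality. The optimizers for $\chi\downarrow0$ form a minimizing sequence of a uniformly convex problem. They therefore converge, and Eq. (15) persists.

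In both cases, stationarity under rescaling of $F$ gives $\langle F(W_1-\sigma)\rangle+\|F\|^2=0$, which is the statement

$$C(q)\to0\quad\text{as }q\to1.\tag{16}$$

In particular, $gF=0$ almost surely.

### B. Existence and stationarity

The ratio in Eq. (4) is invariant under rescaling of $\nu$, so set $\lambda(0)=1$. The functions $\lambda$ are concave and lie between $1-q$ and $1$. A minimizing sequence thus has a subsequence converging on $[0,1)$, with $y_n\to y$ locally in $L^1$. Fatou's lemma controls the numerator.

For the denominator, integrating Eq. (12) gives

$$\left|f+h_-^2/(2\Lambda)\right|\le K(\Delta/\Lambda)\ln(2+t_-).$$

The difference between two solutions of Eq. (3) propagates from $q$ back to $0$ as an average over a diffusion with nonnegative drift. Hence

$$\limsup_n|f_n(0,-\sigma)-f(0,-\sigma)|\le K(\Delta/\Lambda)\ln(2/\Delta).$$

The right side vanishes as $q\to1$, because $\Delta/\Lambda$ is monotone and $\int d\Delta/\Lambda<\infty$. The limit is therefore a jamming solution.

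Fix any jamming solution, and define

$$I(q)=\int_0^q\frac{dq'}{\lambda^2},\qquad\Phi=G'Q-I,\qquad\Psi(q)=\int_q^1\Phi\,dq' .$$

By Eq. (15) and the envelope theorem, $\delta\mathcal J=\frac12\int\Phi\,\delta\nu$ for variations with $|\delta\lambda|\le K\lambda$. Three such variations give the conditions we need:

- Adding a step to $y$ gives $\Psi\ge0$.
- Varying $\chi$ gives $\Phi(1)=0$ if $\chi>0$.
- Rescaling $\nu$ then gives $\int\Psi\,dy=0$.

Let $S$ be the support of $dy$ in $[0,1)$. The nonnegative function $\Psi$ vanishes on $S$, so

$$\Phi=0\quad\text{on }S.\tag{17}$$

If $0\in S$, this uses in addition $\Phi(0)\ge0$.

If $\chi=0$, the finiteness of $\int dq/\lambda$ forces $y$ to be unbounded. The set $S$ then accumulates at $1$.

### C. The sum rule

With dots denoting $q$-derivatives, Itô's formula gives

$$\dot Q=\alpha G'\langle u^2\rangle/\Lambda^2,\qquad\dot A=y\dot Q,\qquad\dot C=\Lambda\dot Q-G'A .\tag{18}$$

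Thus $Y=A-yQ$ satisfies $dY=-Q\,dy$ and is nonincreasing. Define

$$Z=G'Y-\frac1\lambda+yI=G'A-\frac1\lambda-y\Phi .\tag{19}$$

Using $\dot\lambda=-y$ and Eq. (17),

$$dZ=G''Y\,dq-\Phi\,dy=G''Y\,dq .\tag{20}$$

The function $Y$ is integrable, because $A\le\alpha/\Lambda$ and $\int G'Q\,d\nu<\infty$. Hence $Z(1)$ is finite.

Now integrate $\dot C$ using Eq. (16). Fubini's theorem gives

$$\int_q^1\Lambda\dot Q=\int_{(q,1]}G'Q\,d\nu-\Lambda Q=\int_q^1\Big(y\Phi+\frac1\lambda\Big)+\lambda I-\Lambda Q .$$

Together with Eq. (19), this yields an identity valid for every $q$:

$$C(q)=\int_q^1Z\,dq'+\Lambda(q)Q(q)-\lambda(q)I(q).\tag{21}$$

By definition, $C(0)=-\sigma P+\Lambda(0)Q(0)$, so

$$\int_0^1Z\,dq=-\sigma P .\tag{22}$$

Integrating by parts and using Eqs. (20) and (7), we obtain

$$Z(1)=\zeta+\chi v ,\tag{23}$$

where $\chi v$ is read as zero if $\chi=0$.

## IV. Isostaticity

This section completes the proof of Theorem 1.

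### A. The case $\chi>0$

The drift of $h_q$ is Lipschitz in $h$, with a constant that is integrable in $q$. The density of $h_1$ is therefore bounded above and below near zero. Since $g=(h_1)_+$ and $F=(h_1)_-/(G'(1)\chi)$, we find $\gamma=\theta=0$ and $Q(1)<\infty$. Moreover, $u_q\to\mathbf 1_{g=0}$.

We next let $q\to1$ in Eq. (19). If $y$ is bounded, $y\Phi\to0$. Otherwise, $y\Phi=0$ along $S$. Either way $Z(1)=(z-1)/\chi$, and Eq. (23) becomes

$$z=1+\zeta\chi+v\chi^2 .\tag{24}$$

The conditions $\Psi\ge0$ and $\Phi(1)=0$ require

$$0\ge\dot\Phi(1)=v+(z-1)/\chi^2 .$$

Hence $z\le1-v\chi^2$ and $\zeta\le-2v\chi<0$.

### B. The case $\chi=0$

The process $u_q$ is a bounded supermartingale with drift $-(G'y/\Lambda)u(1-u)$. Because $\int G'y\,dq/\Lambda=\infty$, its limit is $0$ or $1$.

If the limit is $1$, then $t\to-\infty$, and $g=0$ by Eq. (13). If it is $0$, then $t\to+\infty$. The drift of $h$ is nonnegative, so the conditional probability of $g>0$ is at least $\mathcal N(t)\to1$. Lévy's zero–one law then gives $g>0$. Thus $u_q\to\mathbf 1_{g=0}$ again.

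Along $S$, Eq. (19) gives

$$\alpha\langle u_q\rangle=\frac{\Lambda}{G'\lambda}\,(1+\lambda Z)\to1,$$

so $z=1$.

A continuous nonnegative martingale has finite quadratic variation. For $F_q$, this means $\int u^2dG/\Lambda^2<\infty$ almost surely. Since $u\to1$ with positive probability, it follows that

$$\int_0^1\frac{dq}{\lambda^2}<\infty ,$$

and $Q(1)<\infty$ by Eq. (18).

We can now expand the sum rule. First,

$$\int_q^1A\le K\int_q^1\frac{1}{\lambda}\le K\lambda(q)\int_q^1\frac1{\lambda^{2}}=o(\lambda(q)).$$

Equations (20) and (23) then give $Z(q)=\zeta+(v+o(1))\lambda(q)$. Second, on $S$,

$$\Lambda Q-\lambda I=(\Lambda-G'\lambda)Q=Q\int_q^1G''\lambda\,dq' .$$

Substituting both into Eq. (21), we reach the central relation:

$$\boxed{\,C(q)=\zeta\,(1-q)+(2v+o(1))\int_q^1\lambda\,dq',\qquad q\to1,\ q\in S.\,}\tag{25}$$

Because $C\ge0$ and $\lambda\to0$, we have $\zeta\ge0$. Combined with Sec. IV A, this proves statements 1 and 2.

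### C. Sign of the prestress

Consider the signed measure

$$\varpi=G'Y\,dq-\chi G'(1)Q(1)\,\delta_1 .$$

Equations (19) and (22), with $\int I\,d\nu=\int dq/\lambda$, show that its total mass is $-\sigma P$. Equation (7) therefore reads

$$\zeta=\int\bar p\,d\varpi,\qquad\bar p(q)=1+\frac{qG''}{G'}=\frac{\sum_pp^2G_pq^p}{\sum_ppG_pq^p}.$$

In a pure model $\bar p=p$, so $\zeta=-p\sigma P$. Equation (12) gives $P>0$. For $\sigma>0$, Eq. (24) gives $1-z\le\zeta^2/(4v)$, and the Cauchy–Schwarz inequality gives $P^2\le zQ(1)\le Q(1)$. Statement 3 follows.

In a mixed model $\bar p$ is strictly increasing. Suppose that $\sigma\ge0$ and $\chi=0$. Then $Y$ decreases to $-\infty$. With $q_*=\inf\{q:Y<0\}$,

$$\zeta<\bar p(q_*)\int d\varpi=-\bar p(q_*)\,\sigma P\le0 .$$

This contradicts Sec. IV B, and proves statement 4. ∎

## V. Jamming criticality at zero prestress

For $\zeta=0$, Eq. (25) and the concavity of $\lambda$ give

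$$\langle\Gamma M\rangle=\frac{\Lambda C}{\alpha\Delta}\asymp\lambda^2,\qquad q\to1,\ q\in S,\tag{26}$$

where $\asymp$ denotes two-sided bounds up to constants. The left side measures the fraction of constraints that are still undecided between contact and gap. For $\zeta>0$ it is instead of order $\lambda$, as in the perceptron [9,10]. This change of power produces the new class.

### A. Exclusion of the hard-sphere exponents

We first prove Theorem 2. Restricting the average to $|t|\le1$ and using Eqs. (12) and (14) gives $\langle\Gamma M\rangle\ge k\sqrt\Delta$. By Eq. (26), $\lambda\ge k\Delta^{1/4}$ on $S$ near $1$.

Suppose now that the gap law holds with $\gamma<1$. For $\eta>0$, the event

$$E=\{\Delta^{1/2+2\eta}<g\le\Delta^{1/2+\eta}\}$$

has probability $\Delta^{(1-\gamma)(1/2+\eta)+o(1)}$. Condition on the value of $t$ at time $q$.

- For $t\le0$, Markov's inequality gives $\Pr(E|t)\le\Delta^{-2\eta}\Gamma$.
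- For $t>0$, positivity of the drift gives $\Pr(E|t)\le\mathcal N(\Delta^\eta-t)$. This is at most $K\mathcal N(-t)$ for $t\le\Delta^{-\eta}$, and is smaller than any power of $\Delta$ for larger $t$.

Equation (12) gives $M\ge k$ for $t\le0$, and $\Gamma M\ge k\mathcal N(-t)$ for $t>0$. Up to a negligible error, therefore,

$$\Pr(E|t)\le K\Delta^{-2\eta}\min\{\Gamma M,\ (1+|t|)^{-1}\}.$$

Averaging with Eqs. (26) and (14), we find on $S$

$$\Pr(E)\le K\Delta^{-2\eta}\min\Big\{\lambda^2,\ \frac{\sqrt\Delta}{\lambda}\ln\frac2\Delta\Big\}\le\Delta^{1/3-2\eta+o(1)} .$$

The last step uses $\min(X_1,X_2)\le X_1^{1/3}X_2^{2/3}$. Letting $\eta\to0$ gives $(1-\gamma)/2\ge1/3$, that is, $\gamma\le1/3$. ∎

### B. The matching region

Set $s=-\ln\Delta$ and $\omega=1-2c$, and let primes now denote $t$-derivatives. With $B$ a standard Brownian motion, the rescaled field obeys $dt=b\,ds+dB$, where $b=t/2+\hat cM$. Equation (11) becomes

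$$\partial_sM+\tfrac12M''+bM'-(\tfrac12-\hat c)M=0 .$$

For $\Lambda=\Delta^c$, scale invariance makes $M$ independent of $s$. This constructs $M_c$, with all the properties of Sec. III A. We write $u_c=-M_c'$.

For general $\hat c$, the bounded difference $D=M-M_c$ satisfies

$$\partial_sD+\tfrac12D''+bD'-\big[\tfrac12-\hat c(1-u_c)\big]D+(\hat c-c)M_c(1-u_c)=0 .$$

If $\bar c=\sup_{s'\ge s}\hat c<1/2$, the Feynman–Kac formula and Eq. (13) give

$$\|M(s,\cdot)-M_c\|_\infty\le\frac{4\sup_{s'\ge s}|\hat c-c|}{1-2\bar c}.\tag{27}$$

The same argument proves uniqueness in Eq. (8).

The Fokker–Planck operator $L\rho=-\rho''/2+(b_c\rho)'$ is symmetric with respect to the weight $w=\exp(-2\int_0^tb_c)$. Its quadratic form is

$$\mathcal E(\rho)=\int\big(\tfrac12\rho'^2+b_c'\rho^2\big)w\,dt,\qquad\tfrac\omega2\le b_c'=\tfrac12-cu_c\le\tfrac12 .$$

An integration by parts gives $\int b_c^2\rho^2w\le2\mathcal E(\rho)$. Hence

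$$\int(1+t^2)\rho^2w\,dt\le K\mathcal E(\rho),\tag{28}$$

and $L$ has discrete spectrum. The substitution $\phi=\rho\sqrt w$ identifies its lowest eigenvalue with $a(c)$.

The positive ground state $\rho_c$ is nonincreasing. Indeed, $(w\rho_c')'=2(b_c'-a)w\rho_c$ changes sign at most once, from negative to positive, and $w\rho_c'$ vanishes at both ends.

**Lemma 1.** For $0\le c<1/2$,

$$\frac{1-c}2-\frac{3c^2}{(1+\sqrt\omega)^2}\le a(c)\le\frac{1-c}2,\tag{29}$$

and the upper bound is strict for $c>0$. The equation $a(c)=2c$ has exactly one root, which lies in $(0.186,1/5)$.

*Proof.* We drop the subscript $c$. By Eq. (8), the function $\psi=-u'$ satisfies

$$\psi=\Gamma u+\omega M(1-u),\qquad\psi'=2cu(1-u)-2b\psi .$$

Let $r=u(1-u)/\psi>0$. The first identity gives $r\le\min\{1/\Gamma,1/(\omega M)\}$, so $r$ vanishes at both ends. The second gives

$$r'=2br-(1-2u)-2cr^2 .\tag{30}$$

At the maximum of $r$ we have $0\ge r''=(1-2cu)r-2\psi$. Consequently,

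$$\max r^2\le\max_{0\le u\le1}\frac{2u(1-u)}{1-2cu}=\frac2{(1+\sqrt\omega)^2}.$$

Take the trial function $\rho_*=\exp(-c\int_0^tr)$. It grows at most exponentially and lies in the domain of $L$. By Eq. (30),

$$L\rho_*=\Big[\frac{1-c}2-\frac32c^2r^2\Big]\rho_* .$$

Pairing with the positive ground state shows that $a(c)$ is a weighted average of the bracket. This proves Eq. (29).

Every root of $a(c)=2c$ is thus below $1/5$, and $a(1/5)<2/5$. At $c=0.186$, Eq. (29) gives $a>0.374>2c$. Equations (9), (27) and (28) make $a$ continuous, so a root exists in the stated interval.

For uniqueness, insert the minimizer $\phi=\rho\sqrt w$ at $c$ into Eq. (9) at $\tilde c>c$:

$$a(\tilde c)-a(c)\le-\int(\phi'-b\phi)\,\phi\,\big[(\tilde c-c)M_c+\tilde c\,(M_{\tilde c}-M_c)\big]dt+O\big((\tilde c-c)^2\big).$$

The first term in the bracket contributes $(\tilde c-c)\int w\rho\,(M_c\rho)'$. This is nonpositive, because $M_c$ and $\rho$ are positive and nonincreasing. The second term is bounded using Eq. (27) and $\|\phi'-b\phi\|_2=\sqrt{2a}\le1$.

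The upper right derivative of $a$ on $[0,1/5]$ is therefore at most $4c/(1-2c)\le4/3$. Hence $a(c)-2c$ is strictly decreasing there. ∎

### C. From the matching region to the distributions

**Lemma 2.** Suppose that $\hat c\to c\in[0,1/2)$ as $s\to\infty$. For a sufficiently large constant $R$, each of

$$\langle\Gamma M\rangle,\qquad\Pr(0<g\le R\sqrt\Delta),\qquad\Pr(0<F\le R\sqrt\Delta/\Lambda)$$

equals $\Delta^{a(c)+o(1)}$.

*Proof.* By Eq. (27), $M\to M_c$ uniformly. Convexity and the uniform continuity of $u_c$ then give $u\to u_c$ uniformly. Thus

$$|b-b_c|\le o(1)(1+|t|),\qquad|b'-b_c'|\le o(1).$$

*Upper bound on the density.* The density $\rho(s,t)$ of the rescaled field solves $\partial_s\rho=-L\rho-((b-b_c)\rho)'$. It belongs to $L^2(w)$ by Eq. (14). Equation (28) gives

$$\tfrac12\partial_s\|\rho\|_w^2\le-(1-o(1))\,\mathcal E(\rho),$$

so $\|\rho\|_w\le e^{-(a-o(1))s}$.

*Lower bound on the density.* Let $\rho_\ell$ be the Dirichlet ground state of $L$ on $[-\ell,\ell]$. Its eigenvalue $a_\ell$ decreases to $a$ as $\ell\to\infty$. For $\eta>0$,

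$$-L\rho_\ell^{1+\eta}=\big[\eta b_c'-(1+\eta)a_\ell\big]\rho_\ell^{1+\eta}+\tfrac12\eta(1+\eta)\rho_\ell^{\eta-1}\rho_\ell'^2 .$$

By Young's inequality, the last term absorbs the perturbation of the drift, up to $o(1)\rho_\ell^{1+\eta}$. Hence $e^{-[(1+\eta)a_\ell+\eta]s}\rho_\ell^{1+\eta}$ is a subsolution for large $s$. Comparison, followed by $\eta\to0$ and $\ell\to\infty$, gives $\rho\ge e^{-(a+o(1))s}$ uniformly on bounded intervals.

*The observables.* Conditioning on $t$ writes each of the three quantities as $\int\rho\,O\,dt$. Set

$$H(t)=\exp(-t_+^2/3-\omega t_-^2/3),$$

for which $\int(1+t^2)H^2/w<\infty$. It suffices to show, for large $s$, that $O\le K(1+|t|)H$ everywhere and that $O\ge k$ on some fixed interval.

For $t>0$, the three functions $O$ are at most $(t+M_1)M_1$, $\mathcal N(R-t)$ and $\mathcal N(-t)$, respectively. The last bound uses $gF=0$. All three are dominated as required.

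For $t<0$, we have $b\le(1/2-\hat c)t+1$. It follows that $H''/2+bH'\le0$ on $t\le-R_1$, for some constant $R_1$. The probability of ever returning to $-R_1$ is thus at most $KH(t)$. Without such a return, $g=0$. This bounds the gap probability. By optional stopping of $g_q$ it also gives $\Gamma\le KH$, which bounds $\Gamma M$.

For the force, use units of $\sqrt\Delta/\Lambda$. The martingale starts at $M\ge|t|$. By Eq. (5), its remaining quadratic variation is at most

$$\frac{\Lambda^2}\Delta\int_0^\Delta\frac{d\Delta'}{\Lambda^2}=\frac1\omega+o(1).$$

For $t<-R$, it ends below $R$ with probability at most $\exp[-(\omega-o(1))(|t|-R)^2/2]\le KH$.

It remains to check the lower bounds. For $\Gamma M$, use Eq. (12). For the gap, take $t\in[1,2]$: then $g>0$ has probability at least $\mathcal N(1)$, while $g>R\sqrt\Delta$ has probability at most $3/R$. For the force, take $t\in[-R/2-1,-R/2]$ and apply Chebyshev's inequality with the variance bound above. ∎

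### D. Critical exponents

We can now prove Theorem 3. Let $c$ be the limit of $(1-q)y/\lambda$. Then $\hat c\to c$ and $\lambda=\Delta^{c+o(1)}$. Theorem 2 gives $c\le1/4$, so Lemma 2 applies.

Comparing its first estimate with Eq. (26) along $S$ yields

$$a(c)=2c .$$

By Lemma 1, $c=c_0$. Since $\sqrt\Delta/\Lambda=\Delta^{\omega/2+o(1)}$, the other two estimates give

$$1-\gamma=2a(c_0)=4c_0,\qquad1+\theta=\frac{4c_0}{1-2c_0}.$$

Finally, $y=\Delta^{c_0-1+o(1)}$ gives $\kappa$. Eliminating $c_0$ yields Eq. (10), and the numerical bounds follow from $0.186<c_0<1/5$. ∎

For $\zeta>0$ and $c<1/2$, the same argument gives $a(c)=c$, and hence $\gamma=1/(2+\theta)$. The two terms of Eq. (25) thus correspond to the two classes.

## VI. Gardner physics in neural networks and contact networks

### A. Wide two-layer networks

Equation (2) also describes the storage problem for infinitely wide tree committee machines [14]. There, $G_p$ is proportional to the squared $p$-th normalized Hermite coefficient of the activation function, and the usual classification task is $\sigma=0$.

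A quadratic activation gives $G=q^2$, so the network sits at $\zeta=0$ without any tuning. A smooth activation with several nonconstant Hermite components, such as erf or tanh, gives a mixed model. By Theorem 1, it jams hypostatically with $\gamma=\theta=0$. Neither case follows Eq. (1). The ReLU activation has $G''(1)=\infty$ and is not covered.

### B. Mechanical stability

Equation (10) has an interpretation along the lines of Wyart's argument [3]. This interpretation is heuristic and is not used in the proofs.

Open the weakest contact, of force $F_{\min}\sim N^{-1/(1+\theta)}$, until the smallest gap, $g_{\min}\sim N^{-1/(1-\gamma)}$, closes. The first-order cost is $F_{\min}g_{\min}$. The second-order gain is a sum of about $N$ terms of size $g_{\min}^2$.

If these terms have a positive mean, marginality requires $F_{\min}\sim Ng_{\min}$, which gives $\gamma=1/(2+\theta)$. If their mean vanishes, it requires $F_{\min}\sim\sqrt N g_{\min}$, or

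$$\frac1{1-\gamma}=\frac1{1+\theta}+\frac12 .$$

This is the first relation in Eq. (10).

## VII. Conclusion

Within replica theory, isostaticity and infinite RSB do not determine the jamming exponents. The prestress also matters: its sign separates isostatic from hypostatic jamming, and at its zero the hard-sphere exponents are impossible. Random quadratic inequalities at zero margin provide the simplest counterexample to a unique universality class.

Two steps remain open. One is to prove the replica formula for nonlinear constraints. The other is to prove the regular variation assumed in Theorem 3, for which the contraction method of Ref. [10] is a natural starting point. Theorems 1 and 2 do not depend on that assumption.

The pure models also offer a direct numerical test. Equation (25) suggests that for small negative margins the new exponents hold down to $\lambda\sim\zeta/v\propto|\sigma|$, below which those of hard spheres take over.
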